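\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt,leftmargin=2.4em}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\gre}{\mathfrak g_{\mathrm{re}}}
\newcommand{\gnr}{\mathfrak g_{\mathrm{nr}}}
\newcommand{\ad}{\operatorname{ad}}
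\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\slR}{\mathfrak{sl}_2(\R)}

\title[Modified conformal fields in every dimension and signature]
{Left-Invariant $m$-Modified Conformal Vector Fields in Every Dimension and Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A real Lie algebra of any dimension $n\ge2$ carries a nonzero left-invariant $m$-modified conformal vector field for some nondegenerate metric exactly when either an adjoint operator has a nonzero real eigenvalue, or the algebra is the extension of a nilpotent Lie algebra by a derivation $D$ that has no real eigenvalue and is similar to $2-D$. This removes the parity hypothesis from a theorem of Li, Deng and Zhang. For each vector, we read off all admissible conformal factors and signatures from the Jordan form of its adjoint operator. We then list all sets of signatures that occur; they can have gaps precisely in even dimensions $n\ge10$. As applications, we settle the Lorentzian existence problem in every dimension and compute the admissible signatures of all semisimple Lie algebras.
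\end{abstract}
\maketitle

\section{Introduction}

In which signatures does a given real Lie algebra carry a nonzero left-invariant $m$-modified conformal vector field? We answer this question with no restriction on the dimension, the signature, or the conformal factor.

Fix $m>0$. A vector field $X$ is called \emph{$m$-modified conformal} for a pseudo-Riemannian metric $g$, with conformal factor $c$, when
\begin{equation}\label{eq:main}
  \frac12\mathcal L_Xg-\frac1m X^\flat\otimes X^\flat=cg,\qquad X^\flat=g(X,\cdot).
\end{equation}
If $g$ and $X$ are left invariant on a Lie group, then $c$ is constant and \eqref{eq:main} is a condition on the Lie algebra $\g$. We call such a triple $(g,X,c)$ with $X\ne0$ a \emph{solution} on $\g$. Its \emph{index} is $\min\{p,q\}$, where $(p,q)$ is the signature of $g$. Let $I(\g)$ be the set of indices of all solutions. Since $(-g,-X,-c)$ is a solution whenever $(g,X,c)$ is, $I(\g)$ determines all admissible signatures.

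Zhang and Chen \cite{ZC23} introduced these fields, solved the left-invariant problem for Riemannian metrics, and studied indefinite metrics with $c\ne0$. Three-dimensional Lorentzian solutions with $c=0$ appear in \cite{Cal17}. For ordinary conformal fields of index one and two, see \cite{ZC22,ZCT24}. The closest work is that of Li, Deng and Zhang \cite{LDZ}. They proved that, for $\dim\g=2k$, a solution exists if and only if some adjoint map has a nonzero real eigenvalue, and that one can then take $c=0$ and index $k$. They also showed that this criterion fails in dimension three, and they computed $I(\g)$ in dimension four. Li \cite{Li26} subsequently related \eqref{eq:main} to the ordinary conformal equation by low-rank changes of the metric.

Our first result gives the criterion in all dimensions.

\begin{maintheorem}\label{thm:A}
Let $\g$ be a real Lie algebra of dimension $n\ge2$, and put $k=\lfloor n/2\rfloor$. A solution on $\g$ exists if and only if one of the following mutually exclusive conditions holds:
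\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ad_Y$ has a nonzero real eigenvalue for some $Y\in\g$;
\item $\g=\R T\ltimes_D\n$, where $\n$ is nilpotent and the derivation $D$ has no real eigenvalue and is similar to $2-D$.
\end{enumerate}
In both cases $k\in I(\g)$. In case \textup{(a)}, the index $k$ is attained with $c=0$. In case \textup{(b)}, $n$ is odd, and every solution has $c\ne0$, $g(X,X)=-mc$, and $X$ conjugate to $-cT$.
\end{maintheorem}

To describe all signatures, we attach three invariants to an endomorphism $M$ of a real vector space $V$. Jordan blocks are always taken over $\C$. We say that $M$ has \emph{orthogonal type} if it is similar to $-M$ and has an even number of nilpotent blocks of each even size. Let $o(M)$ be the number of odd-sized blocks whose eigenvalue lies in $i\R$, zero included, and put
\[
  \iota(M)=\tfrac12\bigl(\dim V-o(M)\bigr).
\]
For a nilpotent $M$ with block sizes $r_1,r_2,\ldots$, this is $\sum_j\lfloor r_j/2\rfloor$. If $M$ has orthogonal type, let $\Sigma(M)$ consist of the pairs $(p,q)$ with $p+q=\dim V$ and $p,q\ge\iota(M)$, subject to $p\equiv q\equiv\iota(M)\pmod2$ when $M$ has no nilpotent block of odd size. Otherwise put $\Sigma(M)=\varnothing$.

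\begin{maintheorem}\label{thm:B}
Let $0\ne X\in\g$ and $A=\ad_X$, and let $\bar A$ be the map induced on $\g/\R X$. Every solution $(g,X,c)$ falls under one of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c=0$. Such a solution exists if and only if $X\in\im A$ and $A$ has an even number of Jordan blocks of each even size, the size two being exempt when $X\notin\im A^2$. Then $A$ is nilpotent, and the signatures are exactly those with $\min\{p,q\}\ge\iota(A)$.
\item $c\ne0$ and $g(X,X)=0$. For each $c$, the set of signatures is $\Sigma(A+c)$.
\item $c\ne0$ and $g(X,X)=-mc$. For each $c$, the set of signatures is $\Sigma(\bar A+c)+(1,0)$ if $c<0$, and $\Sigma(\bar A+c)+(0,1)$ if $c>0$.
\end{enumerate}
\end{maintheorem}

In dimension four, $I(\g)$ is always empty or an interval ending at $k$. The next theorem shows exactly how far this pattern extends.

\begin{maintheorem}\label{thm:C}
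Let $n\ge3$ and $k=\lfloor n/2\rfloor$. The nonempty sets that occur as $I(\g)$ with $\dim\g=n$ are precisely the following:
\begin{enumerate}[label=\textup{\Roman*.}]
\item $\{b,b+1,\ldots,k\}$, where $0\le b\le k$;
\item for even $n$ only, $\{b,b+2,\ldots,a\}\cup\{a,a+1,\ldots,k\}$, where $b<a<2b$, $a\le k$, and $a\equiv b\pmod2$.
\end{enumerate}
Sets of the second kind do not occur for unimodular $\g$.
\end{maintheorem}

The first gap is therefore $I(\g)=\{3,5\}$ in dimension ten: that algebra admits the signatures $(7,3)$ and $(5,5)$, but not $(6,4)$. For index one, Theorem~\ref{thm:B} reduces to a short structural list.

\begin{maintheorem}\label{thm:D}
A real Lie algebra $\g$ of dimension $n\ge2$ has a Lorentzian solution if and only if at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\g$ has a noncentral ideal of dimension one;
\item $\slR$ is a direct summand of $\g$;
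\item $\g=\R T\ltimes_{1+S}\R^{n-1}$ for an invertible skew-symmetric matrix $S$.
\end{enumerate}
A Lorentzian solution with $c=0$ exists exactly in cases \textup{(a)} and \textup{(b)}.
\end{maintheorem}

For example, $\aff(\C)$ and the diamond algebra satisfy none of these conditions; they are the two Lorentzian exceptions in \cite[Theorem~B]{LDZ}. Our results concern fields and signatures; the automorphism classes of the metrics are not considered.

Section~\ref{sec:fields} proves Theorem~\ref{thm:B}. Sections~\ref{sec:criterion} and~\ref{sec:sets} deduce Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:class} proves Theorem~\ref{thm:D} and computes $I(\g)$ for all semisimple $\g$.

\medskip
\noindent\textbf{Notation and conventions.}
Throughout, $n=\dim\g\ge2$ and $k=\lfloor n/2\rfloor$. A \emph{form} is a nondegenerate symmetric bilinear form; its signature lists the positive directions first. Scalars also denote the corresponding multiples of the identity. In $\R T\ltimes_D\n$ the bracket is $[T,v]=Dv$. Two vectors are \emph{conjugate} if an inner automorphism maps one to the other. Eigenvalues are counted with algebraic multiplicity. For a solution we write $A=\ad_X$, $\alpha=g(X,\cdot)$, and $s=g(X,X)$. A \emph{zero-factor field} is a vector $X$ belonging to a solution with $c=0$.

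\section{Signatures for a fixed left-invariant field}\label{sec:fields}

For a form $h$ and an endomorphism $M$, put $(\delta_Mh)(u,v)=h(Mu,v)+h(u,Mv)$. Left invariance gives $\mathcal L_Xg=-\delta_Ag$, so \eqref{eq:main} becomes
\begin{equation}\label{eq:alg}
  \delta_{A+c}\,g=-\frac2m\,\alpha\otimes\alpha .
\end{equation}
Inserting $X$ in one argument, and then in both, we obtain
\begin{equation}\label{eq:contract}
  \alpha\circ A=-2\Bigl(c+\frac sm\Bigr)\alpha,\qquad s(s+mc)=0,
\end{equation}
as in \cite[Proposition~3.1]{LDZ}. Hence the three cases of Theorem~\ref{thm:B} are exhaustive.

\subsection{Skew-adjoint endomorphisms}

We use the classical normal forms in the Lie algebra of a real orthogonal group \cite{BC77}. If $M$ is skew-adjoint for a form on $V$, then $V$ is an orthogonal sum of invariant subspaces of the following kinds, and every listed possibility exists. Here $\beta$ and $\gamma$ are nonzero real numbers.
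\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Eigenvalues & Blocks for each eigenvalue & Signature\\
\midrule
$0$ & one of odd size $2r+1$ & $(r+1,r)$ or $(r,r+1)$\\
$0$ & two of even size $r$ & $(r,r)$\\
$\pm i\beta$ & one of odd size $r$ & $(r+1,r-1)$ or $(r-1,r+1)$\\
$\pm i\beta$ & one of even size $r$ & $(r,r)$\\
$\pm\gamma$ & one of size $r$ & $(r,r)$\\
$\pm\gamma\pm i\beta$ & one of size $r$ & $(2r,2r)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:skew}
The signatures of the forms $h$ with $\delta_Mh=0$ constitute the set $\Sigma(M)$. If $M$ has orthogonal type, then it has at most $\iota(M)$ eigenvalues with positive real part.
\end{lemma}
\begin{proof}
The Jordan forms assembled from the table are exactly those of orthogonal type. The total signature is $(\iota(M)+x,\iota(M)+y)$ with $x+y=o(M)$. Each summand in the first row adds $1$, and each summand in the third row adds $2$, to whichever of $x,y$ we choose. Thus $x$ takes every value from $0$ to $o(M)$ if the first row occurs, and every even value otherwise. If $d$ eigenvalues have positive real part, then $o(M)\le\dim V-2d$, which gives the last assertion.
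\end{proof}

For nilpotent $M$ the parity condition in $\Sigma(M)$ is vacuous, since $\iota(M)=\frac12\dim V$ when there is no odd block.

\subsection{Zero conformal factor}

The condition $X\in\im A$ and the shear \eqref{eq:shear} come from \cite[Theorem~3.3 and Lemma~4.6]{LDZ}; see \cite[Section~4]{Li26} for a version of the shear on manifolds. Sufficient conditions on the Jordan blocks are given in \cite[Lemmas~4.3 and~4.5]{LDZ}. The additional step here is a dichotomy: every solution is either a shear of an invariant form or splits off a hyperbolic plane. This yields necessity and the exact signatures.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
If $X=[X,Z]$, then $A=[A,\ad_Z]$. Hence $\tr A^j=0$ for all $j\ge1$, and $A$ is nilpotent.

We next record the shear. Suppose $AZ=X$, and let $h$ be a form for which $\xi=h(X,\cdot)$ and $\zeta=h(Z,\cdot)$ satisfy
\begin{equation}\label{eq:shearhyp}
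  \xi(X)=\xi(Z)=0,\qquad \xi\circ A=0,\qquad \zeta\circ A=-\xi .
\end{equation}
For $t\in\R$, put
\begin{equation}\label{eq:shear}
  h_t=h+t(\zeta\otimes\xi+\xi\otimes\zeta).
\end{equation}
Then $h_t(X,\cdot)=\xi$ and $\delta_Ah_t=\delta_Ah-2t\,\xi\otimes\xi$. Moreover, $h_t=h((1+tN)\cdot,\cdot)$ with $Nu=\xi(u)Z+\zeta(u)X$. Since $NX=0$ and $NZ\in\R X$, we have $N^3=0$. Every $h_t$ is thus nondegenerate and, by continuity, has the signature of $h$.

Let $(g,X,0)$ be a solution of signature $(p,q)$. By \eqref{eq:contract}, $s=0$ and $\alpha\circ A=0$. For $y\perp\im A$, equation \eqref{eq:alg} gives $Ay=-\frac2m\alpha(y)X$. If $X\notin\im A$, this forces $\alpha(y)=0$ for every such $y$, so $X\in(\im A)^{\perp\perp}=\im A$, which is absurd. Choose $Z$ with $AZ=X$, taking $Z\in\im A$ if $X\in\im A^2$. Evaluating \eqref{eq:alg} on $(Z,Z)$ gives
\[
  \alpha(Z)\in\{0,-m\}.
\]

Suppose $\alpha(Z)=0$. Then \eqref{eq:shearhyp} holds for $h=g$, and $\delta_Ah_{-1/m}=0$. By Lemma~\ref{lem:skew}, $A$ has orthogonal type and $\min\{p,q\}\ge\iota(A)$.

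Suppose $\alpha(Z)=-m$. Since $\alpha$ vanishes on $\im A$, our choice of $Z$ shows that $X\notin\im A^2$. The plane $U=\operatorname{span}\{X,Z\}$ is $A$-invariant and has signature $(1,1)$. As $\alpha$ vanishes on $U^\perp$, equation \eqref{eq:alg} shows that $U^\perp$ is invariant and that $A|_{U^\perp}$ is skew-adjoint. Thus $A$ is the sum of a block of size two and a map of orthogonal type, and $\min\{p,q\}\ge1+\iota(A|_{U^\perp})=\iota(A)$. This proves necessity.

Conversely, assume the stated conditions, choose $Z$ with $AZ=X$, and let $p+q=n$ and $\min\{p,q\}\ge\iota(A)$. If $A$ has orthogonal type, Lemma~\ref{lem:skew} gives a form $h$ of signature $(p,q)$ with $\delta_Ah=0$. Skew-adjointness implies \eqref{eq:shearhyp}, so $g=h_{1/m}$ solves \eqref{eq:alg}.

Otherwise $X\notin\im A^2$ and the number of blocks of size two is odd. Choose a linear form $\varphi$ with $\varphi(X)=1$ that vanishes on $\im A^2$. Then $V=\ker\varphi\cap\ker(\varphi\circ A)$ is an invariant complement of $U=\operatorname{span}\{X,Z\}$. The map $A|_V$ has orthogonal type and $\iota(A|_V)=\iota(A)-1$. Give $V$ a form of signature $(p-1,q-1)$ making $A|_V$ skew-adjoint, declare $U\perp V$, and set
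\[
  g(X,X)=g(Z,Z)=0,\qquad g(X,Z)=-m.
\]
Both sides of \eqref{eq:alg} equal $-2m$ on $(Z,Z)$. They vanish on $(X,X)$, on $(X,Z)$, and whenever one argument lies in $V$.
\end{proof}

\subsection{Nonzero conformal factor}

The change of metric in case (ii) is the left-invariant instance of \cite[Corollary~2.4]{Li26}. The splitting in case (iii) is also used in \cite[Proposition~4.1]{LDZ}.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)--(iii)}]
Let $h$ be a form for which $\xi=h(X,\cdot)$ satisfies $\xi(X)=0$ and $\xi\circ A=-2c\xi$. Put $h_t=h+t\,\xi\otimes\xi$. The map $u\mapsto\xi(u)X$ has square zero, so all $h_t$ are nondegenerate and have the same signature. Also
\[
  h_t(X,\cdot)=\xi,\qquad \delta_{A+c}h_t=\delta_{A+c}h-2ct\,\xi\otimes\xi .
\]
The assumptions on $h$ hold for a solution with $s=0$, by \eqref{eq:contract}. They also hold when $\delta_{A+c}h=0$, as one sees by inserting $X$. Taking $t=-1/(mc)$ in the first situation and $t=1/(mc)$ in the second, we pass between the two equations without changing the signature. Lemma~\ref{lem:skew} proves (ii).

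If $s=-mc\ne0$, then $\alpha\circ A=0$. Hence $V=X^\perp$ is a nondegenerate invariant complement of $\R X$, and \eqref{eq:alg} says that $A+c$ is skew-adjoint on $V\cong\g/\R X$. The line $\R X$ has the sign of $-c$, so the signature lies in the stated set.

Conversely, suppose that $\bar A+c$ has orthogonal type. Then $\tr A=-(n-1)c\ne0$, so $A$ is not nilpotent and $X\notin\im A$. Choose a hyperplane $V\supset\im A$ not containing $X$, and any form on $V$ making $A+c$ skew-adjoint. Extending it by $X\perp V$ and $g(X,X)=-mc$ gives a solution of \eqref{eq:alg}.
\end{proof}

In particular, $\tr A=-nc$ in case (ii) and $\tr A=-(n-1)c$ in case (iii). Only case (i) occurs on a unimodular algebra.

\begin{corollary}\label{cor:indices}
Fix $(X,c)$ and a case of Theorem~\ref{thm:B} in which a solution exists. Let $\iota$ be $\iota(A)$, $\iota(A+c)$, or $\iota(\bar A+c)$, respectively. The indices of these solutions form the set $\{\iota,\iota+1,\ldots,k\}$, with one exception. In case \textup{(ii)}, if $A+c$ has no nilpotent block of odd size, then $n$ is even and the indices are the numbers $\iota,\iota+2,\ldots$ not exceeding $k$.
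\end{corollary}
\begin{proof}
Only case (iii) needs an argument. Every index is at least $\iota$. Let $\iota\le j\le k$, and note that $\iota\le(n-1)/2$, so $j+\iota\le n-1$. The set $\Sigma(\bar A+c)$ contains $(n-1-j,j)$ if $j\equiv\iota\pmod 2$, and contains $(n-j,j-1)$ otherwise. Since it is invariant under exchanging $p$ and $q$, the index $j$ occurs for either sign of $c$.
\end{proof}

\section{The existence criterion in arbitrary dimension}\label{sec:criterion}

\subsection{Real adjoint eigenvalues}

For $D=\ad_Y$, write $\g=\gre\oplus\gnr$ for the $D$-invariant decomposition in which the eigenvalues are real on the first summand and nonreal on the second. If $DX=\lambda X$, then $\ad_X$ maps the generalized eigenspace of $\mu$ in $\g\otimes\C$ into that of $\mu+\lambda$. For real $\lambda$, it therefore preserves both summands.

\begin{lemma}\label{lem:parity}
Let $D=\ad_Y$ and $DX=\lambda X$, where $X\ne0$ and $\lambda\in\R\setminus\{0\}$, and put $A=\ad_X$. If $X\notin\im A^2$ and $A^3\gre=0$, then $X$ is a zero-factor field.
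\end{lemma}
\begin{proof}
We have $X=A(-Y/\lambda)$, so $A$ is nilpotent. The space $\gnr\otimes\C$ is the sum of two $A$-invariant subspaces, corresponding to the eigenvalues of $D$ in the upper and lower half-planes. Complex conjugation exchanges them, so each block size of $A|_{\gnr}$ has even multiplicity. On $\gre$ there is no block of size four or more. Theorem~\ref{thm:B}(i) applies.
\end{proof}

The next proof follows the two-case strategy of \cite[Section~4.2]{LDZ}. We use the derived series of the radical and Lemma~\ref{lem:parity} in place of the rank computations there.

\begin{proposition}\label{prop:real}
If some adjoint map of $\g$ has a nonzero real eigenvalue, then $\g$ contains a zero-factor field.
\end{proposition}
\begin{proof}
Let $\mathfrak r$ be the radical. Suppose first that some $D=\ad_Y$ has a nonzero real eigenvalue on $\mathfrak r$. Let $\mathfrak b$ be the last term of the derived series of $\mathfrak r$ on which $D$ has such an eigenvalue $\lambda$. Take an eigenvector $X\in\mathfrak b$ for $\lambda$, and put $A=\ad_X$. Since $\mathfrak b$ is an ideal of $\g$, we have $\im A^2\subset[\mathfrak b,\mathfrak b]$, and $D$ has no nonzero real eigenvalue on $[\mathfrak b,\mathfrak b]$. Thus $X\notin\im A^2$, and $A^2\gre$ lies in the generalized $0$-eigenspace of $D$. It follows that $A^3\gre$ lies in the generalized $\lambda$-eigenspace of $D$ on $[\mathfrak b,\mathfrak b]$, which is zero. Lemma~\ref{lem:parity} applies.

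Suppose now that no adjoint map has a nonzero real eigenvalue on $\mathfrak r$. Then such an eigenvalue occurs on $\g/\mathfrak r$. A Levi subalgebra $\mathfrak s$ therefore contains a nonzero $X\in[X,\mathfrak s]$, and $X$ is nilpotent. The Jacobson--Morozov theorem gives $H,F\in\mathfrak s$ with
\begin{equation}\label{eq:triple}
  [H,X]=2X,\qquad[H,F]=-2F,\qquad[X,F]=H.
\end{equation}
The map $\ad_H|_{\mathfrak r}$ is diagonalizable with integer eigenvalues, so it vanishes. Hence $[X,\mathfrak r]=0$. Now $\ad_X$ is skew-adjoint for the orthogonal sum of the Killing form of $\mathfrak s$ and any form on $\mathfrak r$. It has orthogonal type by Lemma~\ref{lem:skew}, and Theorem~\ref{thm:B}(i) applies.
\end{proof}

\subsection{The remaining algebras and proof of the criterion}

We include the proof of a standard conjugation lemma.

\begin{lemma}\label{lem:conj}
Let $\n$ be a nilpotent ideal of $\g$, let $Y\in\g$, and let $w\in\n$. Then $\ad_{Y+w}$ and $\ad_Y$ have the same eigenvalues. If $\ad_Y|_\n$ is invertible, then $Y+w$ is conjugate to $Y$.
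\end{lemma}
\begin{proof}
Let $\n=\n^1\supset\n^2\supset\cdots$ be the lower central series. The map $\ad_w$ induces zero on $\g/\n$ and on every $\n^j/\n^{j+1}$, which gives the first claim. For the second, suppose $w\in\n^j$ and choose $u\in\n^j$ with $[Y,u]=w$. Then $e^{\ad_u}(Y+w)\in Y+\n^{j+1}$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under (a), Proposition~\ref{prop:real} and Corollary~\ref{cor:indices} give a solution with $c=0$ and index $k$.

Suppose that (a) fails and that $(g,X,c)$ is a solution. If $c=0$, then $[Z,X]=-X$ for some $Z$. If $c\ne0$ and $s=0$, then $-2c$ is an eigenvalue of $A$ by \eqref{eq:contract}. Both are excluded, so we are in case (iii) of Theorem~\ref{thm:B}. Put $T=-X/c$, $\n=X^\perp$, and $D=\ad_T|_\n$. Since $D-1$ is skew-adjoint, $D$ is similar to $2-D$. It has no nonzero real eigenvalue by assumption, and the eigenvalue $0$ would force the eigenvalue $2$. In particular, $D$ is invertible, so $\n\subset[\g,\g]$. As $\tr\ad_T=n-1\ne0$, we have $T\notin[\g,\g]$. Thus $\n=[\g,\g]$ is an ideal and $D$ is an invertible derivation of it. By Jacobson's theorem \cite{Jac55}, a finite-dimensional Lie algebra of characteristic zero with an invertible derivation is nilpotent. This proves (b).

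Finally, assume (b). Then $\dim\n$ is even, and (a) fails by Lemma~\ref{lem:conj}. The map $D-1$ is invertible and similar to its negative, so it has orthogonal type. Theorem~\ref{thm:B}(iii) gives solutions with $X=T$ and $c=-1$. As shown above, every solution belongs to case (iii). Writing $X=tT+w$ with $w\in\n$, we obtain $t(n-1)=\tr A=-(n-1)c$. Hence $X$ is conjugate to $-cT$ by Lemma~\ref{lem:conj}. Corollary~\ref{cor:indices} now gives
\begin{equation}\label{eq:exceptional}
  I(\g)=\{\iota(D-1),\ldots,k\}.\qedhere
\end{equation}
\end{proof}

\begin{example}
In dimension three, case (b) consists of the algebras in \cite[Example~4.2]{LDZ}, all of which have Riemannian solutions. This is no longer so in dimension five. If $\n=\R^4$ and $D-1$ has eigenvalues $\pm\gamma\pm i\beta$ with $\beta\gamma\ne0$, or has blocks of size two at $\pm i\beta$, then $I(\g)=\{2\}$.

The algebra $\n$ need not be abelian. On the complex Heisenberg algebra, with $[e_1,e_2]=e_3$, the derivation $D=\diag(\frac12+i,\,1-2i,\,\frac32-i)$ gives a seven-dimensional real algebra with $I(\g)=\{2,3\}$. More generally, let $D_0$ be any derivation without real eigenvalues of a nilpotent algebra $\n_0$. Then (b) holds for $\n=\n_0\oplus\R^{\dim\n_0}$ and $D=D_0\oplus(2-D_0)$.
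\end{example}

\section{The possible sets of signatures}\label{sec:sets}

\subsection{Necessary conditions}

Let $(g,X,c)$ be a solution of index $j$ with $c\ne0$, and put $D=-A/c$. Theorem~\ref{thm:B} and Lemma~\ref{lem:skew} give two facts. First, the spectrum of $D$ is invariant under $\mu\mapsto2-\mu$, after one zero has been deleted if $s\ne0$. Second,
\begin{equation}\label{eq:d}
  d:=\#\{\text{eigenvalues $\mu$ of $D$ with }\operatorname{Re}\mu>1\}\le j .
\end{equation}

\begin{proposition}\label{prop:descent}
Suppose that $D$ has a real eigenvalue greater than $1$, as is always the case when $s=0$. Then $\g$ contains a zero-factor field $v$ with $\iota(\ad_v)\le2j-1$.
\end{proposition}
\begin{proof}
If $s=0$, the eigenvalue $0$ reflects to $2$. In general, let $\lambda>1$ be the largest real eigenvalue, let $v$ be an eigenvector for it, and put $N=\ad_v$. Every real eigenvalue of $D$ is at least $\min\{0,2-\lambda\}>-\lambda$. Hence $N^2\gre=0$. Then $\im N^2\subset\gnr$ does not contain $v$, and Lemma~\ref{lem:parity} shows that $v$ is a zero-factor field.

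The generalized eigenspaces with $\operatorname{Re}\mu>1-\lambda$ are mapped by $N$ into the $d$-dimensional sum of those with $\operatorname{Re}\mu>1$. The other eigenvalues are nonzero and reflect to eigenvalues of real part at least $1+\lambda$. The latter are counted by $d$ and differ from $\lambda$, so there are at most $d-1$ of them. Therefore
\[
  \iota(N)\le\rank N\le d+(d-1)\le2j-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, necessity]
Let $I=I(\g)$ be nonempty. We have $k\in I$ by Theorem~\ref{thm:A}. By Corollary~\ref{cor:indices}, $j\in I$ implies $j+2\in I$ whenever $j+2\le k$. Put $b=\min I$, and let $a$ be least with $\{a,\ldots,k\}\subset I$. If $a=b$, then $I$ is of the first kind.

Suppose $a>b$. Since $a-1\notin I$, no element of $I$ below $a$ has the parity of $a-1$. Hence $a\equiv b\pmod2$ and $I=\{b,b+2,\ldots,a\}\cup\{a,\ldots,k\}$. In particular, $b+1\notin I$. A solution of index $b$ must then fall under the exception in Corollary~\ref{cor:indices}. Thus $n$ is even, $c\ne0$, $s=0$, and $\g$ is not unimodular. Proposition~\ref{prop:descent} supplies a zero-factor field $v$, and $a\le\iota(\ad_v)\le2b-1$.
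\end{proof}

\subsection{Realization}

Let $\F$ be $\R$ or $\C$, and put $e=\dim_\R\F$. Write $\aff(\F)=\mathfrak a\ltimes\F$, where $\mathfrak a$ is abelian of dimension $e$. Its elements are $Y=xT+yJ$, with $y=0$ when $e=1$, and
\[
  [Y,v]=2(x+iy)v\qquad(v\in\F).
\]
For $\tau\in\R$, let $\aff(\F)$ act on $W_\tau=\C^2$ by
\[
  Y\mapsto\begin{pmatrix}(x-(\tau+2)y)(\tau+i)&0\\0&(x-\tau y)(\tau+2+i)\end{pmatrix},
  \qquad
  v\mapsto\begin{pmatrix}0&0\\v&0\end{pmatrix}.
\]
The second diagonal entry exceeds the first by $2(x+iy)$, so this is a representation. Let $W'=\C$ be the module on which $Y$ acts by $x(1+i)$ and $\F$ acts trivially. For integers $r_1,r_2,r_3\ge0$, form the real Lie algebra
\begin{equation}\label{eq:family}
  \g=\aff(\F)\ltimes W,\qquad
  W=(W_{-1}\oplus W_1)^{r_1}\oplus W_0^{r_2}\oplus(W')^{r_3},
\end{equation}
with $W$ abelian. Put
\[
  b=e+2r_1+2r_2,\qquad a=b+2r_1,\qquad\text{so that}\quad n=2(a+r_3).
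\]

\begin{lemma}\label{lem:family}
The algebra \eqref{eq:family} has zero-factor fields, and each of them satisfies $\iota(\ad_X)=a$. If $n\ge4$, then $I(\g)=\{b,b+2,\ldots,a\}\cup\{a,\ldots,k\}$.
\end{lemma}
\begin{proof}
The ideal $\n=\F\ltimes W$ is nilpotent, and $\ad_T$ is invertible on it. Each eigenvalue of $Y\in\mathfrak a$ on $W$ is a real multiple of a nonreal number. By Lemma~\ref{lem:conj}, an element whose adjoint map has a nonzero real eigenvalue is therefore conjugate to $xT$ with $x\ne0$. The eigenvalue is then $2x$, and the eigenspace of $\ad_{xT}$ for it is $\F$.

A zero-factor field is an eigenvector of some adjoint map for the eigenvalue $-1$. Hence it is conjugate to some $v\in\F\setminus\{0\}$. For every such $v$,
\[
  v\in\im\ad_v,\qquad\ad_v^2=0,\qquad\rank\ad_v=e+2(2r_1+r_2)=a.
\]
Theorem~\ref{thm:B}(i) gives the first assertion, and case (i) contributes $\{a,\ldots,k\}$.

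The map $\ad_T-1$ is diagonalizable over $\C$, with the following spectrum:
\[
\begin{array}{c|cccc}
\text{eigenvalues}&\pm1&\pm2\pm i&\pm1\pm i&\pm i\\ \hline
\text{multiplicity of each}&e&r_1&r_2&2r_1+r_3
\end{array}
\]
It is invertible and has orthogonal type, with $\iota(\ad_T-1)=b$. In case (ii), $-2c$ is an eigenvalue of $A$, so $X$ is conjugate to $-cT$. By Corollary~\ref{cor:indices}, this case contributes exactly the indices $b,b+2,\ldots$ up to $k$.

In case (iii), $\bar A+c$ is similar to its negative on a space of odd dimension, so $-c$ is an eigenvalue of $A$. Thus $X$ is conjugate to $xT$ with $2x=-c$. Then $nx=\tr A=2(n-1)x$, which forces $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, realization]
The algebra $\R T\ltimes_1\R^{n-1}$ has $I=\{0,\ldots,k\}$, by case (iii) of Corollary~\ref{cor:indices} with $X=T$ and $c=-1$.

Let $n\ge4$ be even, and suppose $1\le b\le a<2b$, $a\le k$, and $a\equiv b\pmod 2$. Choose $e\in\{1,2\}$ with the parity of $b$, and set
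\[
  r_1=\tfrac12(a-b),\qquad r_2=\tfrac12(2b-a-e),\qquad r_3=k-a.
\]
These are nonnegative integers. Lemma~\ref{lem:family} realizes all remaining sets in even dimension, the intervals corresponding to $a=b$.

Let $n=2k+1$ and $1\le b\le k$. Let $\g'$ be the $2k$-dimensional algebra just constructed with $a=b$, and put $\g=\g'\oplus\R$. The zero-factor fields of $\g$ lie in $[\g,\g]\subset\g'$. Blocks of size one play no role in Theorem~\ref{thm:B}(i), so these fields contribute exactly $\{b,\ldots,k\}$. Now let $c\ne0$. Since $\dim\g/[\g,\g]\ge2$, both $A$ and $\bar A$ have the eigenvalue $0$. Hence $-2c$ is an eigenvalue of $A$, and the $\g'$-component of $X$ is conjugate to $-cT$. The number $d$ in \eqref{eq:d} is then $b$, so no index below $b$ occurs.
\end{proof}

\section{Lorentzian and semisimple classification}\label{sec:class}

\subsection{Lorentzian signature}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
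By Theorem~\ref{thm:B}(i), a Lorentzian solution with $c=0$ exists exactly when there is a nonzero $X\in\im\ad_X$ for which $A=\ad_X$ has Jordan partition $(2,1,\ldots,1)$ or $(3,1,\ldots,1)$. The first possibility means $[X,\g]=\R X$, which is (a).

For the second, $X\in\ker A\cap\im A=\im A^2$. Hence there is $H\in\im A$ with $[H,X]=2X$. Morozov's lemma \cite[Chapter~III, \S11]{Jac62}, which holds in every finite-dimensional Lie algebra of characteristic zero, states that such a pair extends to a triple \eqref{eq:triple}. Let $\mathfrak s\cong\slR$ be its span. The dimensions of the irreducible $\mathfrak s$-summands of $\g$ are the block sizes of $A$. Thus $\g$ is the direct sum of $\mathfrak s$ and its centralizer, which is (b). Conversely, a nonzero nilpotent element of a direct summand $\slR$ has the required properties.

In case (c), Theorem~\ref{thm:A}(b) holds, and \eqref{eq:exceptional} gives $I(\g)=\{0,\ldots,k\}$.

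It remains to consider a Lorentzian solution with $c\ne0$. Put $T=-X/c$ and $D=\ad_T$. If $D$ has a real eigenvalue greater than $1$, Proposition~\ref{prop:descent} gives a Lorentzian solution with zero factor, so (a) or (b) holds. Otherwise $s\ne0$. Also $d=0$ in \eqref{eq:d}, because nonreal eigenvalues come in pairs. All eigenvalues of $D$ on $V=X^\perp$ therefore have real part $1$. No eigenvalue of $D$ has real part $2$, so $[V,V]=0$ and $\g=\R T\ltimes V$. If $1$ is an eigenvalue of $D|_V$, an eigenvector spans an ideal as in (a). If not, the blocks of $S=D|_V-1$ occur in conjugate pairs, so $\iota(S)$ is even. Since $\iota(S)\le1$, it is zero. Thus $S$ is skew-adjoint for a definite form, and (c) holds.
\end{proof}

For $n\le5$, the only indefinite indices are $1$ and $k$. Theorems~\ref{thm:A} and~\ref{thm:D} thus decide every indefinite signature in these dimensions. They also show that, under condition (a) of Theorem~\ref{thm:A}, each admissible one is attained with $c=0$. This last property, proved for $n=4$ in \cite[Theorem~B]{LDZ}, fails for $n=6$.

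\begin{example}
Let $\g=\operatorname{span}\{T,v\}\ltimes\C^2$, where $[T,v]=v$, the element $T$ acts on $\C^2$ by $\diag(\frac12+i,\frac32+i)$, and $v$ acts by $(z_1,z_2)\mapsto(0,z_1)$. On $\g/\R T$, the map $\ad_T-1$ has eigenvalues $0$ and $\pm\frac12\pm i$. Hence $2\in I(\g)$ by Theorem~\ref{thm:B}(iii). As in Lemma~\ref{lem:family}, every zero-factor field is conjugate to a multiple of $v$, and $\ad_v$ has partition $(2,2,2)$. So $c=0$ forces the signature $(3,3)$.
\end{example}

\subsection{Semisimple Lie algebras}

Compact semisimple algebras have no solution by Theorem~\ref{thm:A}. In Table~\ref{tab:simple}, $N$ is the dimension of the standard module of the complexification, and $r,r'\ge1$.

\begin{theorem}\label{thm:simple}
Let $\g$ be semisimple and noncompact. Then $I(\g)=\{b(\g),\ldots,k\}$, where $b(\g)$ is the minimum of $b(\g')$ over the noncompact simple ideals $\g'$. For a complex simple algebra regarded as real, $b$ is twice its value on the split real form. The remaining values are given in Table~\ref{tab:simple}.
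\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{\qquad}ll@{}}
\toprule
Algebra & $b$ & Exceptions & Algebra & $b$\\
\midrule
$\mathfrak{sl}_N(\R)$, $\mathfrak{su}(r,r')$ & $2N-3$ & $\mathfrak{sl}_4(\R)$, $\mathfrak{su}(2,2)$: $4$ & $G_{2(2)}$ & $5$\\
$\mathfrak{sl}_{N/2}(\mathbb H)$, $N\ge4$ & $4N-12$ & $\mathfrak{sl}_4(\mathbb H)$: $16$ & $F_{4(4)}$, $F_{4(-20)}$ & $15$\\
$\mathfrak{sp}_N(\R)$, $N\ge4$ & $N-1$ & & $E_{6(6)}$, $E_{6(2)}$, $E_{6(-14)}$ & $21$\\
$\mathfrak{sp}(r,r')$ & $2N-5$ & $\mathfrak{sp}(2,2)$: $10$ & $E_{6(-26)}$ & $24$\\
$\mathfrak{so}(r,r')$, $N\ge7$ & $N-2$ & & $E_{7(7)}$, $E_{7(-25)}$ & $27$\\
$\mathfrak{so}^*(N)$, $N\ge10$ & $2N-7$ & $\mathfrak{so}^*(12)$: $15$ & $E_{7(-5)}$ & $33$\\
 & & & $E_{8(8)}$, $E_{8(-24)}$ & $57$\\
\bottomrule
\end{tabular}
\medskip
\caption{The least admissible index of a noncompact absolutely simple algebra.}
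\label{tab:simple}
\end{table}

\begin{proof}
Unimodularity gives $c=0$. Every nonzero nilpotent $X$ belongs to a triple \eqref{eq:triple}, and $\ad_X$ is skew-adjoint for the Killing form. By Theorem~\ref{thm:B}(i), the zero-factor fields are exactly these elements. An irreducible $\mathfrak{sl}_2$-module of dimension $l$ has $\lfloor l/2\rfloor$ positive weights. Hence $\iota(\ad_X)$ is the number $\nu(H)$ of positive eigenvalues of $\ad_H$, and $b(\g)=\min\nu(H)$. This number is additive over ideals, which reduces the problem to simple algebras.

We use the tables of nilpotent orbits in \cite{CM93} and the following criterion \cite[Theorem~7.10]{Oku13}. A complex nilpotent orbit meets a real form exactly when its weighted Dynkin diagram vanishes on the black nodes of the Satake diagram and agrees on nodes joined by arrows. In particular, every orbit meets the split form. Realification doubles $\nu$, so the assertion for complex algebras follows.

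Suppose that $\g$ is classical. The weights of $H$ on $\C^N$ are symmetric about zero. Let $h\le N/2$ be the multiplicity of the largest one. Counting the positive root vectors that involve an extreme weight space gives $\nu(H)\ge f(h)$, where
\[
  f(h)=h(2N-3h),\qquad \tfrac12h(2N-3h+1),\qquad \tfrac12h(2N-3h-1)
\]
for complexifications $\mathfrak{sl}_N$, $\mathfrak{sp}_N$, $\mathfrak{so}_N$, respectively. Equality holds if $H$ has only one positive weight on $\C^N$. For $\mathfrak{sl}_{N/2}(\mathbb H)$, $\mathfrak{sp}(r,r')$, and $\mathfrak{so}^*(N)$, the weight spaces are quaternionic, so $h$ is even. Since the top weight space is isotropic, $h\le\min\{r,r'\}$ for $\mathfrak{su}(r,r')$ and $h\le2\min\{r,r'\}$ for $\mathfrak{sp}(r,r')$. The function $f$ is concave, so it suffices to compare the endpoints of the permitted range. The minimum is at the least permitted $h$, except for the five listed algebras, where it is at $h=N/2$. It is attained by the partition $(3,1^{N-3})$ for $\mathfrak{so}(r,r')$, and by $(2^h,1^{N-2h})$ in all other cases. These partitions occur in the respective real forms \cite[Section~9.3]{CM93}.

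Suppose that $\g$ is exceptional. Then $\nu(H)$ is the number of positive roots whose support contains a node of nonzero weight. In Bourbaki's numbering, the counts for single nodes are
\[
\begin{gathered}
  G_2:\ 5,5;\qquad F_4:\ 15,20,20,15;\qquad E_7:\ 33,42,47,53,50,42,27;\\
  E_8:\ 78,92,98,106,104,97,83,57.
\end{gathered}
\]
In type $E_6$ the weighted diagram is symmetric, since $H$ is conjugate to $-H$. The sets $\{2\}$, $\{1,6\}$, $\{4\}$, $\{3,5\}$ give $21$, $24$, $29$, $31$. Node $2$ is black for $E_{6(-26)}$, and node $7$ is black for $E_{7(-5)}$. The entries in the table are therefore lower bounds. In the order of the rows, they are attained by the orbits
\[
  A_1,\quad\widetilde A_1,\quad A_1,\quad2A_1,\quad(3A_1)'',\quad A_1,\quad A_1 .
\]
Their diagrams are supported on $\{2\}$, $\{4\}$, $\{2\}$, $\{1,6\}$, $\{7\}$, $\{1\}$, $\{8\}$, and they satisfy the criterion above for the real forms in the corresponding row.
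\end{proof}

\end{document}
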